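\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On permutations with pattern-avoiding rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Requiring the first $k$ rotations of a permutation to avoid a pattern interpolates between classical and circular pattern avoidance. We prove that for every $k\ge4$ the patterns of length four form exactly eight Wilf classes, answering a question of E\u{g}ecio\u{g}lu, Gaiser and Yin.

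The proof determines the growth rate of every pattern of length four for every fixed $k\ge2$. It also yields an analogue of Regev's theorem: for the increasing pattern of length $m$, one rotation lowers the growth rate from $(m-1)^2$ to $(m-3+\sqrt2)^2$, and any fixed number of further rotations leaves it unchanged.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Write $\symm_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, in one-line notation. An {\em occurrence} of a pattern $q\in\symm_m$ in a sequence of distinct numbers is a subsequence order-isomorphic to $q$. A sequence with no occurrence {\em avoids} $q$. The {\em rotations} of $\pi\in\symm_n$ are
\[
\pi^{(j)}:=\pi_j\cdots\pi_n\,\pi_1\cdots\pi_{j-1}\qquad(1\le j\le n).
\]
The following sets were introduced by E\u{g}ecio\u{g}lu, Gaiser and Yin~\cite{EGY}.

\begin{defn}
For $1\le k\le n$, let
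\[
S_n^{(k)}(q):=\{\pi\in\symm_n:\ \pi^{(1)},\dots,\pi^{(k)}\text{ all avoid }q\},
\qquad s_n^{(k)}(q):=|S_n^{(k)}(q)|.
\]
Two patterns $q,q'$ are {\em $k$-Wilf-equivalent} if $s_n^{(k)}(q)=s_n^{(k)}(q')$ for all $n\ge k$.
\end{defn}

\begin{example}
The first three rotations of $2413$ are $2413$, $4132$ and $1324$. Thus $2413$ belongs to $S_4^{(2)}(123)$ but not to $S_4^{(3)}(123)$.
\end{example}

The case $k=1$ is classical avoidance. The case $k=n$ is circular avoidance, studied by Callan~\cite{Callan} and Vella~\cite{Vella}, and more recently in~\cite{DLMSSS}. At each of these extremes the patterns of length four form three Wilf classes.

For every $k$, a pattern is $k$-Wilf-equivalent to its reverse and to its complement (see~\cite{EGY}). Indeed, complementation commutes with rotation, and the first $k$ rotations of the reverse of $\pi^{(k)}$ are the reverses of $\pi^{(k)},\dots,\pi^{(1)}$. These two symmetries divide $\symm_4$ into eight orbits, represented by
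\begin{equation}\label{eq:reps}
1234,\ 2341,\ 3412,\qquad 1243,\ 2431,\qquad 1324,\ 3241,\ 2413.
\end{equation}
Within each of the three groups the patterns are rotations of one another. Patterns of length three are treated in~\cite{EGY}. For length four, the tables in that paper separate the eight orbits when $k=2$ and $k=3$, and the remaining values of $k$ are left open.

\begin{problem}[{\cite[Open Question 6.1]{EGY}}]\label{prob}
Does $\symm_4$ split into eight $k$-Wilf classes for every $k\ge4$?
\end{problem}

Our main result is that it does.

\begin{theorem}\label{thm:main}
Let $k\ge4$. Two patterns of length four are $k$-Wilf-equivalent if and only if they lie in the same orbit under reverse and complement.
\end{theorem}

The proof compares the numbers $s_n^{(k)}(q)$ in two opposite regimes.

In Section~\ref{sec:bounded} we fix $k$ and let $n$ grow, with patterns of any length. Theorem~\ref{thm:reduction} shows that rotations have no effect on the growth rate unless the first and last letters of $q$ are its two extreme values, and that in this exceptional case only the second rotation can matter. For the increasing pattern of length $m$ the growth rate is $(m-3+\sqrt2)^2$ for all $k\ge2$ (Theorem~\ref{thm:monotone}), in contrast with Regev's value $(m-1)^2$ for $k=1$~\cite{Regev}. For $1324$, the set $S_n^{(2)}(1324)$ turns out to be in bijection with the dominoes of Bevan, Brignall, Elvey Price and Pantone~\cite{BBEP}. This gives all growth rates in length four (Corollary~\ref{cor:rates}).

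Two pairs in~\eqref{eq:reps} have both the same growth rate and the same circular count, namely $\{2341,3412\}$ and $\{3241,2413\}$. In Section~\ref{sec:critical} we separate them by computing $s_n^{(k)}$ exactly when $n=k+1$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:wilf}.

\section{Background}\label{sec:background}

\subsection{Classical avoidance}

The limit $L(q):=\lim_n s_n^{(1)}(q)^{1/n}$ exists and is finite~\cite{Arratia,MT}. It is invariant under reverse, complement and inverse. We write $\oplus$ and $\ominus$ for direct and skew sums, $\iota_m:=12\cdots m$, and $\delta_m:=m\cdots21$. We use the following results.
\begin{itemize}
\item $L(\iota_m)=(m-1)^2$, by Regev~\cite{Regev}.
\item $s_n^{(1)}(\iota_i\oplus\rho)=s_n^{(1)}(\delta_i\oplus\rho)$ for all $n,i,\rho$, by Backelin, West and Xin~\cite{BWX}.
\item $L(1342)=8$, by B\'ona~\cite{Bona}, and $s_n^{(1)}(4132)=s_n^{(1)}(3142)$, by Stankova~\cite{Stankova}.
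\end{itemize}
Together with the symmetries, they give
\begin{equation}\label{eq:SW}
L(2341)=L(3412)=L(1243)=9,\qquad L(2431)=L(3241)=L(2413)=8.
\end{equation}

A {\em domino} is a $1324$-avoiding permutation together with a division of its entries, by value, into an upper part avoiding $213$ and a lower part avoiding $132$. Either part may be empty.

\begin{theorem}[{\cite{BBEP}}]\label{thm:domino}
The number of dominoes with $N$ entries is $\dfrac{2\,(3N+3)!}{(2N+3)!\,(N+2)!}$.
\end{theorem}

\subsection{Circular avoidance}

A {\em circular occurrence} of $q$ is an occurrence of some rotation of $q$. Let $c_n(q)$ be the number of permutations in $\symm_n$ with no circular occurrence of $q$, counted up to rotation. Then
\begin{equation}\label{eq:nn}
s_n^{(n)}(q)=n\,c_n(q),
\end{equation}
and $c_n(q)$ does not change when $q$ is rotated. Let $F_j$ be the Fibonacci numbers, with $F_{-1}=1$, $F_0=0$, $F_1=1$.

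\begin{theorem}[{\cite{Callan}}]\label{thm:callan}
For $n\ge1$,
\[
c_n(1234)=2^n+1-2n-\binom n3,\qquad c_n(1243)=2^{n-1}-n+1,\qquad c_n(1324)=F_{2n-3}.
\]
\end{theorem}

\subsection{Lattice words}

A word over $[r]$ is a {\em lattice word} if, for each $i<r$, every prefix has at least as many letters $i$ as letters $i+1$. The number of lattice words of content $\lambda=(\lambda_1,\dots,\lambda_r)$ is the number $f^\lambda$ of standard Young tableaux of shape $\lambda$. Frobenius' formula $f^\lambda=|\lambda|!\prod_{i<j}(l_i-l_j)/\prod_i l_i!$, where $l_i=\lambda_i+r-i$, gives the lower bound in
\begin{equation}\label{eq:f}
(|\lambda|+r)^{-r^2}\binom{|\lambda|}{\lambda_1,\dots,\lambda_r}\le f^\lambda\le\binom{|\lambda|}{\lambda_1,\dots,\lambda_r}.
\end{equation}
Recording the column of each entry in the two Robinson--Schensted tableaux, Schensted's theorem takes the following form.

\begin{theorem}[{\cite{Schensted}}]\label{thm:RS}
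The permutations in $\symm_a$ avoiding $\iota_{r+1}$ are in bijection with the pairs $(P,Q)$ of lattice words over $[r]$ of length $a$ and equal content. The longest increasing subsequence among the first $i$ entries has length $\max(Q_1,\dots,Q_i)$.
\end{theorem}

\section{A fixed number of rotations}\label{sec:bounded}

\subsection{Reduction to two rotations}

Call $q\in\symm_m$ {\em framed} if $\{q_1,q_m\}=\{1,m\}$.

\begin{theorem}\label{thm:reduction}
Let $q\in\symm_m$ with $m\ge3$, and let $2\le k\le n$.
\begin{enumerate}
\item If $q$ is not framed, then $s^{(1)}_{n-k+1}(q)\le s_n^{(k)}(q)\le s_n^{(1)}(q)$.
\item If $q$ is framed, then $s^{(2)}_{n-k+2}(q)\le s_n^{(k)}(q)\le s_n^{(2)}(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are inclusions. For the lower bounds we construct permutations $\pi=\alpha\beta$, where $\alpha$ is a decreasing block of $k-1$ consecutive values. Each of the first $k$ rotations of $\pi$ has the form $\alpha''\beta\alpha'$ with $\alpha=\alpha'\alpha''$. Both pieces are decreasing, and every entry of $\alpha'$ exceeds every entry of $\alpha''$.

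(1) After taking the complement and the reverse if needed, we may assume that in $q$ the letter $1$ is neither first nor last, and that it precedes the letter $2$. Let $\alpha=\delta_{k-1}$, and let $\beta$ be any $q$-avoiding arrangement of $\{k,\dots,n\}$. An occurrence of $q$ in $\alpha''\beta\alpha'$ must meet $\alpha$, so its least entry $x$ lies in $\alpha$. It does not lie in $\alpha'$, since the next entry of the occurrence would then be smaller. Hence $x$ lies in $\alpha''$, and so does the preceding entry $y>x$ of the occurrence. The entry playing the role of $2$ comes after $x$, and its value is between $x$ and $y$. But every entry after $x$ is either smaller than $x$ or larger than $y$, a contradiction.

(2) We may assume that $q_1=1$ and $q_m=m$. Given $\sigma\in S^{(2)}_{n-k+2}(q)$, obtain $\pi$ by inflating $\sigma_1$ into the block $\alpha$. Consider an occurrence of $q$ in $\alpha''\beta\alpha'$. Since $q$ begins and ends with an ascent, the occurrence uses at most one entry from each of $\alpha'$ and $\alpha''$. If it used one from each, these would be its two extreme values, and all $m\ge3$ of its entries would lie in $\alpha$. So it uses at most one entry of $\alpha$, and it gives an occurrence of $q$ in $\sigma$ or $\sigma^{(2)}$, a contradiction.
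\end{proof}

The case $k=2$ of part (2) has a simple description, which is immediate from the definitions.

\begin{lemma}\label{lem:cells}
Suppose that $q_1=1$ and $q_m=m$, and let $\pi=\theta\tau\in\symm_n$ have first entry $\theta$. Then $\pi\in S_n^{(2)}(q)$ if and only if $\tau$ avoids $q$, the entries larger than $\theta$ avoid $q_2\cdots q_m$, and the entries smaller than $\theta$ avoid $q_1\cdots q_{m-1}$.
\end{lemma}

\subsection{The increasing pattern}

\begin{theorem}\label{thm:monotone}
For fixed $m\ge3$ and $k\ge2$,
\[
s_n^{(k)}(12\cdots m)=(m-3+\sqrt2)^{2n}\,e^{O(\log n)}.
\]
\end{theorem}

Put $r:=m-2$ and $\gamma:=r-1+\sqrt2$. A word $w$ over $\{1,\dots,r,\bar1,\dots,\bar r\}$ is {\em admissible} if
\begin{enumerate}
\item[(W1)] its unbarred letters read from left to right form a lattice word, and so do its barred letters read from right to left;
\item[(W2)] $i+j\le r+1$ whenever a letter $i$ stands to the left of a letter $\bar j$.
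\end{enumerate}
Let $\lambda(w)$ and $\mu(w)$ be the contents of the unbarred and the barred letters.

\begin{lemma}\label{lem:words}
We have $s_{N+1}^{(2)}(\iota_m)=\sum_w f^{\lambda(w)}f^{\mu(w)}$, summed over the admissible words of length $N$.
\end{lemma}

\begin{proof}
Write $\pi=\theta\tau$, and call an entry of $\tau$ {\em lower} or {\em upper} according as it is smaller or larger than $\theta$. By Lemma~\ref{lem:cells}, we must count the permutations in which the lower entries avoid $\iota_{r+1}$, the upper entries avoid $\iota_{r+1}$, and $\tau$ avoids $\iota_{r+2}$.

Apply Theorem~\ref{thm:RS} to the lower entries to get $(P,Q)$, and to the reverse-complement of the upper entries to get $(P',Q')$. Write $Q$ from left to right in the positions of the lower entries. Write $Q'$, with bars, from right to left in the positions of the upper entries. This gives a word $w$ satisfying (W1), and $\pi\mapsto(w,P,P')$ is a bijective encoding of the permutations satisfying the first two conditions.

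An increasing subsequence of $\tau$ consists of lower entries among the first $t$ positions followed by upper entries among the remaining ones, for some $t$. For a given $t$, its maximal length is the largest unbarred letter in $w_1\cdots w_t$ plus the largest barred letter in $w_{t+1}\cdots w_N$, where a missing letter counts as $0$. So the third condition is equivalent to (W2). There are $f^{\lambda(w)}$ choices for $P$ and $f^{\mu(w)}$ for $P'$.
\end{proof}

\begin{example}
For $m=4$ and $\pi=452631$, the lower entries are $2,3,1$ and the upper entries are $5,6$. Then $Q=121$, $Q'=12$, and $w=\bar2\,1\,\bar1\,2\,1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By Theorem~\ref{thm:reduction} it suffices to treat $k=2$.

For the upper bound, give the letters $i$ and $\bar i$ the weight $y_i$, where
\[
y_1:=\gamma/\sqrt2,\qquad y_2=\dots=y_r:=\gamma.
\]
Since $\sum_i 1/y_i=1$, the multinomial theorem and~\eqref{eq:f} give $f^\lambda\le\prod_i y_i^{\lambda_i}$. Thus $f^{\lambda(w)}f^{\mu(w)}$ is at most the product of the weights of the letters of $w$.

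Cut an admissible word into $r$ consecutive, possibly empty, factors, by placing position $t$ in the $j$th factor when $j$ is the maximum of $1$ and the unbarred letters in $w_1\cdots w_t$. By (W2), the $j$th factor uses only the letters $1,\dots,j$ and $\bar1,\dots,\overline{r+1-j}$. Their weights add up to
\[
2y_1+(r-1)\gamma=\gamma^2,
\]
independently of $j$. There are at most $(N+1)^{r-1}$ choices for the lengths of the factors. By Lemma~\ref{lem:words},
\[
s_{N+1}^{(2)}(\iota_m)\le(N+1)^{r-1}\gamma^{2N}.
\]

For the lower bound, let $b$ be a large integer, and put $a:=\lceil b/\sqrt2\,\rceil$ and $\ell:=2a+(r-1)b$. Then $\ell=\gamma b+O(1)$. A {\em block} is a word of length $\ell$ with $a$ letters $1$, $a$ letters $\bar1$, and $b$ copies of each of $2,\dots,r$, in which every prefix has at least as many letters $i$ as letters $i+1$ for $2\le i<r$. A {\em mirror block} is obtained from a block by reversing it and exchanging barred and unbarred letters.

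Let $w$ consist of two mirror blocks followed by two blocks. Condition (W2) holds, because all barred letters other than $\bar1$ precede all unbarred letters other than $1$. For the unbarred letters in (W1), only the comparison of $1$ with $2$ needs checking. A prefix ending in the third quarter of $w$ has at least $2a\ge b$ letters $1$ and at most $b$ letters $2$. A prefix ending in the last quarter has at least $3a\ge2b$ letters $1$ and at most $2b$ letters $2$. The barred letters are symmetric. So $w$ is admissible, with
\[
\lambda(w)=\mu(w)=\lambda:=(4a,2b,\dots,2b),\qquad|\lambda|=2\ell.
\]
By~\eqref{eq:f} and Stirling's formula, the number of blocks is
\[
\frac{\ell!}{a!^2\,b!^{\,r-1}}\,e^{O(\log b)}=(\sqrt2\,\gamma)^{2a}\gamma^{(r-1)b}e^{O(\log b)},
\]
and $f^\lambda=(\gamma/\sqrt2)^{4a}\gamma^{2(r-1)b}e^{O(\log b)}$. Multiplying the fourth power of the first quantity by the square of the second gives
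\[
s^{(2)}_{4\ell+1}(\iota_m)\ge\gamma^{8\ell}e^{-O(\log b)}.
\]
Consecutive values of $\ell$ differ by $O(1)$, and $s_n^{(2)}(\iota_m)$ is weakly increasing in $n$ by Theorem~\ref{thm:reduction}(2) with $k=3$. The lower bound for all $n$ follows.
\end{proof}

\subsection{Consequences}

The equivalences of~\cite{BWX} for the increasing pattern do not survive a single rotation.

\begin{corollary}
Let $q=\delta_i\oplus\iota_{m-i-j}\oplus\delta_j\in\symm_m$, where $2\le\max(i,j)<m$. Then $q$ and $\iota_m$ are $k$-Wilf-equivalent if and only if $k=1$.
\end{corollary}

\begin{proof}
They are $1$-Wilf-equivalent by~\cite{BWX}, so $L(q)=(m-1)^2$. Since $q$ is not framed, this is its growth rate for every $k$. For $k\ge2$ it exceeds the growth rate in Theorem~\ref{thm:monotone}.
\end{proof}

\begin{corollary}\label{cor:rates}
For every fixed $k\ge2$ and every $q$ in~\eqref{eq:reps}, the limit $\lim_n s_n^{(k)}(q)^{1/n}$ exists and is given by Table~\ref{tab}.
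\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
pattern & $1234$ & $1324$ & $2431,\ 3241,\ 2413$ & $1243,\ 2341,\ 3412$\\ \hline
growth rate & $3+2\sqrt2$ & $27/4$ & $8$ & $9$
\end{tabular}
\medskip
\caption{Growth rates for any fixed $k\ge2$.}\label{tab}
\end{table}

\begin{proof}
The last six patterns are not framed, so Theorem~\ref{thm:reduction}(1) and~\eqref{eq:SW} apply. The first entry is Theorem~\ref{thm:monotone}. By Lemma~\ref{lem:cells}, $S_n^{(2)}(1324)$ is in bijection with the dominoes having $n-1$ entries. Theorem~\ref{thm:domino} gives
\[
s_n^{(2)}(1324)=\frac{2\,(3n)!}{(2n+1)!\,(n+1)!},
\]
which has growth rate $27/4$. Now apply Theorem~\ref{thm:reduction}(2).
\end{proof}

\section{All rotations but one}\label{sec:critical}

\subsection{Critical permutations}

Call $\sigma\in\symm_n$ {\em critical} for $q$ if $\sigma$ contains $q$ and all other rotations of $\sigma$ avoid $q$. Let $b_n(q)$ be the number of critical permutations. Splitting $S_n^{(n-1)}(q)$ according to whether $\pi^{(n)}$ contains $q$, we get
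\begin{equation}\label{eq:split}
s_n^{(n-1)}(q)=n\,c_n(q)+b_n(q).
\end{equation}

\begin{lemma}\label{lem:critical}
A permutation $\sigma$ is critical for $q\in\symm_m$ if and only if it has a circular occurrence of $q$, and every circular occurrence is an occurrence of $q$ itself that begins with $\sigma_1$ and ends with $\sigma_n$.
\end{lemma}

\begin{proof}
Place $\sigma$ on a circle, so that its rotations correspond to the $n$ gaps between entries. A circular occurrence becomes an occurrence of $q$ exactly when the circle is cut on the arc from the entry playing $q_m$ to the entry playing $q_1$. This arc contains no gap other than the one from $\sigma_n$ to $\sigma_1$ if and only if these two entries are $\sigma_n$ and $\sigma_1$.
\end{proof}

\begin{lemma}\label{lem:five}
For every $q\in\symm_4$ we have $b_5(q)\le9$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}, a critical permutation of length five is obtained from $q$ by inserting one entry, in one of three inner gaps and with one of five relative values. Four of these $15$ insertions place the new entry next to $q_1$, or next to $q_4$, both in position and in value. They create an occurrence that misses an end, so the result is not critical. The two insertions in the middle gap with value next to $q_2$ give permutations that also arise from an insertion in the first gap. This leaves at most $15-4-2=9$ permutations.
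\end{proof}

\subsection{Rotations of $1234$}

Put $e_j:=2^j-j-1$. This is the number of words in $\{1,2\}^j$ in which some $1$ precedes some $2$.

\begin{theorem}\label{thm:1234}
For $n\ge4$,
\begin{align}
b_n(3412)&=e_{n-2}+\sum_{j=2}^{n-3}\binom{j+1}{3},\label{eq:3412}\\
b_n(2341)&=\sum_{j=2}^{n-2}\bigl(c_{j+1}(1234)-1\bigr)+\sum_{j=2}^{n-3}(n-2-j)\,e_j.\label{eq:2341}
\end{align}
Moreover, $b_n(2341)>b_n(3412)$ for $n\ge5$.
\end{theorem}

A {\em vertical rotation} adds a constant to all entries modulo $n$. Four entries form a circular occurrence of $1234$ when their positions and their values are in the same cyclic order, and vertical rotations preserve this property. We therefore begin with permutations of the form $1\tau u$, where $u$ is the last entry. Call an entry of $\tau$ {\em low} if it is smaller than $u$, and {\em high} otherwise. A {\em rise} is a pair of entries $x<y$ with $x$ to the left of $y$, not necessarily adjacent.

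Note that $1\tau$ has no circular occurrence of $1234$ if and only if $\tau$ avoids $123$ and $3412$, since the other three rotations of $1234$ contain $123$. In particular, $c_{j+1}(1234)$ counts the permutations of length $j$ avoiding $123$ and $3412$.

\begin{lemma}\label{lem:normal}
The permutation $1\tau u$ is critical for $1234$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] There are no high entries, and $\tau$ avoids $123$ and $3412$ and has a rise.
\item[(b)] $\tau=M_1HM_2$, where $H$ is a nonempty decreasing sequence of high entries, $M_1$ and $M_2$ are decreasing sequences of low entries, and $M_1M_2$ has a rise.
\end{enumerate}
\end{lemma}

\begin{proof}
The circular occurrences through both ends are the subsequences $1xyu$ where $(x,y)$ is a rise of low entries. Let $\tau'$ be obtained from $\tau$ by moving the values of the high entries below those of the low entries. Rotating vertically until $u$ is smallest, we see that $\tau u$ has no circular occurrence exactly when $\tau'$ avoids $123$ and $3412$. By Lemma~\ref{lem:critical}, $1\tau u$ is critical if and only if there is a low rise and both $\tau$ and $\tau'$ avoid $123$ and $3412$. Without high entries, this is (a).

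Suppose that there are high entries, and let $(x,y)$ be any low rise. A high entry after $y$ would create $123$ in $\tau$, and one before $x$ would create $123$ in $\tau'$. So all high entries lie between $x$ and $y$. They decrease, since a high rise would form $123$ with $x$. A low entry $z$ between two high entries belongs to no low rise, which gives the contradiction $x>z>y$. The low entries on either side of the high entries contain no rise. This proves (b).

Conversely, in case (b) every rise of $\tau$ starts in $M_1$ and ends outside $M_1$, and every rise of $\tau'$ ends in $M_2$ and starts outside $M_2$. Hence both avoid $123$ and $3412$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1234}]
Every $\sigma\in\symm_n$ arises from a unique pair $(1\tau u,t)$, with $t\in[n]$, by moving the values larger than $t$ below the others. An occurrence $1xyu$ of $1234$ becomes $3412$ when $x\le t<y$, and it becomes $2341$ when $y\le t<u$. By Lemma~\ref{lem:critical}, we must count the pairs in which $1\tau u$ is as in Lemma~\ref{lem:normal} and the relevant inequalities hold for every low rise $(x,y)$.

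For $3412$, the condition says that the low entries $\le t$ decrease and the low entries $>t$ decrease. In case (a), $\tau$ is then a shuffle of two decreasing sequences, one entirely below the other, and every such shuffle avoids $123$ and $3412$. The pairs with a rise number $e_{n-2}$. In case (b) with $j$ low entries, where $2\le j\le n-3$, list the low values in increasing order. Write $1$ or $2$ for each according as it lies in $M_1$ or $M_2$, and mark the threshold $t$ by a bar. The condition says that the result is $2^a1^b\,|\,2^c1^d$ with $b,c\ge1$, which gives $\binom{j+1}3$ choices. This proves~\eqref{eq:3412}.

For $2341$, the condition says that $t<u$ and that the low entries $>t$ come first among the low entries, in decreasing order. Delete them, and let $j\ge2$ be the number of remaining low entries. In case (a), what remains is any of the $c_{j+1}(1234)-1$ permutations that avoid $123$ and $3412$ and have a rise, because placing a new maximum in front creates neither pattern. In case (b) the deleted entries lie in $M_1$, since they precede a low rise. There are $e_j$ choices for what remains of $(M_1,M_2)$, and $n-2-j$ ways to divide the other $n-2-j$ entries between the deleted ones and the nonempty sequence $H$. This proves~\eqref{eq:2341}.

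Finally, $2^j$ is the sum of the binomial coefficients $\binom{j+1}{i}$ with $i$ odd, so $e_j\ge\binom{j+1}3$. By Theorem~\ref{thm:callan},
\[
c_{j+1}(1234)-1=2e_j-\binom{j+1}3\ \ge\ e_j\ \ge\ \binom{j+1}3.
\]
Hence the first sum in~\eqref{eq:2341} is at least $b_n(3412)$. The second sum is positive for $n\ge5$.
\end{proof}

\begin{example}
The permutation $12534$ is of type (b), and its only low rise is $(2,3)$. The threshold $t=2$ gives $45312$, which is critical for $3412$. The threshold $t=3$ gives $34251$, which is critical for $2341$.
\end{example}

\subsection{Rotations of $1324$}

Put $d_h:=F_{2h-1}$ for $h\ge0$.

\begin{theorem}\label{thm:1324}
Let $n\ge4$, $N:=n-2$, and $D:=\sum d_hd_l$, summed over $h,l\ge1$ with $h+l<N$. Then
\begin{align}
b_n(2413)&=D+\sum_{h=1}^{N-1}F_{2h}F_{2N-2h},\label{eq:2413}\\
b_n(3241)&=D+F_{2N-1}-1.\label{eq:3241}
\end{align}
Moreover, $b_n(2413)>b_n(3241)$ for $n\ge5$.
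\end{theorem}

Call a sequence {\em clean} if it avoids $1324$, $2413$, $3241$ and $4132$, that is, if it has no circular occurrence of $1324$. If $\theta$ is a number not in $\tau$, then $\theta\tau$ is clean exactly when $\tau\theta$ is. Sorting by the role that $\theta$ can play, this happens if and only if $\tau$ is clean and has no subsequence $xyz$ satisfying any of
\[
\text{(R1) }\theta<y<x<z,\qquad\text{(R2) }y<\theta<z<x,\qquad
\text{(R3) }z<x<\theta<y,\qquad\text{(R4) }x<z<y<\theta.
\]
Thus (R1) is a $213$ above $\theta$, and (R4) is a $132$ below $\theta$.

Let $\cA$ be the class of sequences avoiding $213$ and $4132$, and let $\cB$ be the class avoiding $132$ and $3241$. If $\theta$ is smaller than all entries of $\tau$, then $\theta\tau$ is clean if and only if $\tau\in\cA$. If $\theta$ is larger than all of them, the condition is $\tau\in\cB$. So each class contains $c_{h+1}(1324)=d_h$ permutations of length $h$. In any clean sequence $\theta\tau$, the entries above $\theta$ form a member of $\cA$ and those below $\theta$ form a member of $\cB$.

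\begin{lemma}\label{lem:sum}
If $X\in\cB$ has all entries below $\theta$, and $Y\in\cA$ has all entries above $\theta$, then $\theta XY$ is clean.
\end{lemma}

\begin{proof}
There is no (R1) or (R4), and (R2) and (R3) require an entry above $\theta$ to precede one below $\theta$. The patterns $2413$, $3241$ and $4132$ are sum-indecomposable, so an occurrence in $XY$ would lie in $X$ or in $Y$, both of which are clean. An occurrence of $1324$ would give a $132$ in $X$ or a $213$ in $Y$.
\end{proof}

Write $\sigma=v\tau u$, and call an entry of $\tau$ {\em low}, {\em middle} or {\em high} according as it is below, between or above $u$ and $v$. By Lemma~\ref{lem:critical}, $\sigma$ is critical for $q$ if and only if $v\tau$ and $\tau u$ are clean, some subsequence $vxyu$ forms $q$, and none forms another rotation of $q$.

\begin{proof}[Proof of~\eqref{eq:2413}]
Here $v<u$, and the only rotations that $vxyu$ can form are $2413$ and $1324$. So the conditions on these subsequences are that some high entry precedes some low entry, and that the middle entries increase.

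Suppose first that there are no middle entries, so that $u=v+1$. The two cleanness conditions then coincide, and they hold for $(n-1)c_{n-1}(1324)=(N+1)d_N$ permutations. By Lemma~\ref{lem:sum}, exactly $\sum_{h=0}^Nd_hd_{N-h}$ of these have all low entries before all high entries. Using $F_{a+b-1}=F_aF_b+F_{a-1}F_{b-1}$, the number of critical permutations in this case is
\[
\sum_{h=0}^N(d_N-d_hd_{N-h})=\sum_{h=1}^{N-1}F_{2h}F_{2N-2h}.
\]

Now let $x$ be a middle entry, and let a high entry $h$ precede a low entry $l$. If $x$ preceded $h$, then $xhl$ would satisfy (R3) for $u$. If $x$ followed $l$, then $hlx$ would satisfy (R2) for $v$. So $x$ lies between $h$ and $l$, for every such pair. Fix one pair $(h,l)$.

A low entry $l'$ before $x$ therefore follows no high entry, so it precedes $h$. Then either $l'hl$ satisfies (R3) for $u$, or $l'xl$ satisfies (R4) for $u$. Likewise, a high entry $h'$ after $x$ must follow $l$, and then either $hlh'$ satisfies (R2) for $v$, or $hxh'$ satisfies (R1) for $v$. Hence $\tau=HML$, where $H\in\cA$, the increasing sequence $M$, and $L\in\cB$ consist of the high, middle and low entries, and all three are nonempty.

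Conversely, take $\tau$ of this form, so that it has the pattern $H\ominus M\ominus L$. For $\theta\in\{u,v\}$, all entries above $\theta$ precede all entries below $\theta$, which excludes (R2) and (R3). Since $213$ and $132$ are skew-indecomposable, every $213$ lies in $L$ and every $132$ lies in $H$. This excludes (R1) and (R4). It also excludes $1324$ and $2413$, which are skew-indecomposable and contain both patterns. An occurrence of $3241=213\ominus1$ would lie in $L$, and one of $4132=1\ominus132$ would lie in $H$. So $\sigma$ is critical, and this case contributes $D$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:3241}]
Here $v>u$, and $vxyu$ can form only $3241$ or $4132$. So some middle entry precedes some high entry, and no low entry precedes a middle entry.

No middle entry lies between two high entries, since the three would satisfy (R1) for $u$ or (R2) for $v$. Thus the middle entries consist of a nonempty sequence $M_1$ before all high entries and a sequence $M_2$ after all high entries. No low entry follows a high entry, since with an entry of $M_1$ they would satisfy (R3) for $v$. The sequence $M_1$ increases, by (R1) for $u$. The entries of $M_2$ exceed those of $M_1$, by (R3) for $v$. Then $M_2$ increases, by (R4) for $v$. We are left with two forms,
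\[
\tau=M_1LH\qquad\text{and}\qquad\tau=M_1HM_2,
\]
where $M_1M_2$ is increasing, $H\in\cA$, $L\in\cB$, and only $M_2$ may be empty. We check that both forms are critical.

In the first form, $M_1L\in\cB$, because a $132$ or a $213$ in it would lie in $L$. So $v\tau$ is clean by Lemma~\ref{lem:sum}. For $u$, the sequence $M_1H$ avoids $213$ and $L$ avoids $132$, which excludes (R1) and (R4). There is no (R2), since $M_1$ lies below $H$, and no (R3), since $L$ is contiguous. So $\tau u$ is clean.

In the second form, $\tau$ has the pattern $M_1\oplus(H\ominus M_2)$. No entry of $M_1$ is followed by a smaller one, so a $213$ or a $4132$ would lie in $HM_2$, and therefore in $H$. Hence $\tau\in\cA$ and $\tau u$ is clean. For $v$, there is no (R1) since $H\in\cA$, no (R2) since $H$ is contiguous, and no (R3) or (R4) since the middle entries increase.

The first form contributes $D$. The second contributes
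\[
\sum_{h=1}^{N-1}(N-h)\,d_h=\sum_{j=1}^{N-1}F_{2j}=F_{2N-1}-1.\qedhere
\]
\end{proof}

To finish the proof of Theorem~\ref{thm:1324}, let $n\ge5$, so that $N\ge3$. The terms $h=1$ and $h=N-1$ in~\eqref{eq:2413} are distinct, and they add up to $2F_{2N-2}\ge F_{2N-1}$. Comparing with~\eqref{eq:3241} gives $b_n(2413)>b_n(3241)$.

\section{The Wilf classes of length four}\label{sec:wilf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge4$. We must show that no two patterns in~\eqref{eq:reps} are $k$-Wilf-equivalent. By Corollary~\ref{cor:rates}, it suffices to separate the patterns within each of the triples
\[
\{1243,\ 2341,\ 3412\}\qquad\text{and}\qquad\{2431,\ 3241,\ 2413\}.
\]
In each triple the last two patterns are rotations of one another, so they have the same circular counts. By~\eqref{eq:split} and Theorems~\ref{thm:1234} and~\ref{thm:1324},
\[
s^{(k)}_{k+1}(2341)>s^{(k)}_{k+1}(3412),\qquad s^{(k)}_{k+1}(2413)>s^{(k)}_{k+1}(3241).
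\]
It remains to separate the first pattern of each triple, which is a rotation of $1243$, from the other two.

If $k\ge5$, take $n=k$ and use~\eqref{eq:nn}. Theorem~\ref{thm:callan} gives
\[
c_k(1234)-c_k(1243)=2^{k-1}-k-\binom k3=\sum_{i\ge5\text{ odd}}\binom ki>0.
\]
Also $c_5(1324)=13>12=c_5(1243)$. For $k\ge6$ we have $c_k(1324)=F_{2k-3}>2^{k-1}>c_k(1243)$, since $F_9=34$ and $F_{j+2}\ge2F_j$.

If $k=4$, take $n=5$. By~\eqref{eq:split} and Lemma~\ref{lem:five}, both $s_5^{(4)}(1243)$ and $s_5^{(4)}(2431)$ are at most $5\cdot12+9=69$. On the other hand, Theorems~\ref{thm:1234} and~\ref{thm:1324} give
\[
s_5^{(4)}(2341)=71,\qquad s_5^{(4)}(3412)=70,\qquad s_5^{(4)}(3241)=70,\qquad s_5^{(4)}(2413)=72.\qedhere
\]
\end{proof}

Together with the cases $k=2,3$ from~\cite{EGY}, this settles Problem~\ref{prob} and completes the classification in length four: there are three classes for $k=1$ and eight for every $k\ge2$.

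\end{document}
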